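\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Real}{Re}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mI}{\mathcal{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A simple proof of the sharp bound for the total $Q'$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case and Yang showed that the standard CR sphere uniquely maximizes the total $Q'$-curvature among compact pseudo-Einstein three-manifolds with nonnegative Paneitz operator and nonnegative CR Yamabe constant. We prove their theorem, including the case of equality, by solving a linear eigenvalue problem which concentrates the Webster curvature near an arbitrary point. The proof uses no positive mass theorem, no solution of the CR Yamabe problem, and no expansion of a Green's function.
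\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Many results about conformal four-manifolds have counterparts for CR three-manifolds. One example is Gursky's theorem~\cite[Theorem~B]{Gursky}: on a compact four-manifold with nonnegative Yamabe constant, the total $Q$-curvature is at most that of the round sphere, and equality forces the manifold to be conformal to the sphere. The CR counterpart concerns the $Q'$-curvature
\[ Q_4' = 2\Delta_bR - 4|A_{11}|^2 + R^2 \]
of a pseudo-Einstein contact form, introduced by Case and Yang~\cite{CaseYang}. Here $R$ is the Webster scalar curvature and $A_{11}$ is the torsion. On the standard CR three-sphere the integral of $Q_4'$ is $16\pi^2$. Our aim is to give a simple proof of the following result~\cite[Theorem~1.1]{CaseYang}.

\begin{thm}[Case--Yang]
\label{thm:main}
Suppose that the compact pseudo-Einstein three-manifold $(M^3,J,\theta)$ has nonnegative Paneitz operator and nonnegative CR Yamabe constant. Then
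\[ \int_M Q_4'\,\theta\wedge d\theta \leq 16\pi^2 . \]
Equality holds exactly when $(M^3,J)$ is CR equivalent to the standard sphere.
\end{thm}

We know of two earlier proofs. Case and Yang compare $\theta$ with a minimizer of the CR Yamabe functional. For the existence of the minimizer and for the case of equality they invoke the CR positive mass theorem of Cheng, Malchiodi and Yang~\cite{CMY}, which in turn depends on the analysis by Hsiao and Yung~\cite{HsiaoYung} of the Kohn Laplacian on asymptotically flat CR manifolds. Later, motivated by work of Hang and Yang~\cite{HangYang} in conformal geometry, Case, Cheng and Yang~\cite{CCY} compared $\theta$ with $G^2\theta$, where $G$ is the Green's function of the CR Yamabe operator and the CR Yamabe constant is assumed to be positive. Their argument avoids the positive mass theorem, and it yields an exact formula for the deficit, which ours does not. It requires computing fourth-order operators applied to $\log G$ and $(\log G)^2$ as distributions at the pole. This is done using an embedding in $\bC^2$, Moser's normal form, the Lee--Melrose expansion for the complex Monge--Amp\`ere equation, and regularity results for $G$.

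The proof given here integrates only smooth functions over $M$. For an arbitrary contact form, put
\[ \mI(\theta) := \int_M \left(R^2-4|A_{11}|^2\right)\theta\wedge d\theta . \]
If $\theta$ is pseudo-Einstein, this is the total $Q'$-curvature. If also the Paneitz operator is nonnegative, then $\theta$ minimizes $\mI$. This observation of Case and Yang underlies both earlier proofs, and we reprove it by a short integration by parts. The inequality and its rigidity then both come from the following statement, in which neither the Paneitz operator nor the pseudo-Einstein condition appears.

\begin{thm}
\label{thm:gap}
Let $(M^3,J)$ be a compact CR manifold with nonnegative CR Yamabe constant. If $\mI(\theta)\geq16\pi^2$ for every contact form $\theta$, then $(M^3,J)$ is CR equivalent to the standard sphere.
\end{thm}

The idea is as follows. Given any $p\in M$, the first eigenfunctions of suitable linear operators provide contact forms which are scalar flat outside smaller and smaller balls around $p$ and satisfy $\int R^2\leq16\pi^2+o(1)$. The hypothesis forces their torsion to tend to zero in $L^2$, so a subsequence converges to a flat contact form on $M\setminus\{p\}$. We need no estimate on the limit near $p$. Instead we use the fact that $p$ is arbitrary, which produces a developing map and shows that it identifies $M$ with $S^3$.

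Several ingredients have precedents. Hijazi and Raulot~\cite[Section~4]{HijaziRaulot} bounded the total $Q$-curvature of a four-manifold by taking a first eigenfunction as conformal factor, and eigenvalues of the conformal Laplacian with weights that may vanish were studied by Ammann and Humbert~\cite{AmmannHumbert}. Lemma~\ref{lem:test} is the usual concentration argument for the Yamabe quotient, due in the CR setting to Jerison and Lee~\cite{JerisonLee}. A flat contact form on $M\setminus\{p\}$ also appears in the equality cases of~\cite{CCY,CMY}. Detecting the fibers of a developing map by the poles of a conformal factor goes back to Schoen and Yau~\cite{SchoenYau}; see~\cite{ChengChiuYang} for the CR version. What we add is the localization of the eigenvalue problem and its use at every point of $M$.

Section~\ref{sec:bg} fixes notation and states the classical results that we quote. Section~\ref{sec:flat} characterizes the sphere by means of flat contact forms, and Section~\ref{sec:total} computes how $\mI$ depends on the contact form. In Section~\ref{sec:concentrate} we construct the concentrating contact forms and prove both theorems.

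\section{CR geometry}
\label{sec:bg}

All CR manifolds are smooth, connected, three-dimensional, strictly pseudoconvex and without boundary, and all contact forms have positive Levi form. Our normalizations agree with~\cite{CaseYang,Lee}.

\subsection{Pseudohermitian three-manifolds}

Given a contact form $\theta$, choose a local admissible coframe $\theta^1$ with $d\theta=i\theta^1\wedge\theta^{\bar1}$. The Tanaka--Webster connection form $\omega$ is purely imaginary and satisfies
\begin{equation}
\label{eqn:structure}
\begin{split}
d\theta^1 &= \theta^1\wedge\omega + A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1},\\
d\omega &= R\,\theta^1\wedge\theta^{\bar1} + A_{11,\bar1}\,\theta^1\wedge\theta - A_{\bar1\bar1,1}\,\theta^{\bar1}\wedge\theta .
\end{split}
\end{equation}
Subscripts on a function, or after a comma, denote covariant derivatives taken from left to right, and the index $0$ is the Reeb direction. We write $dv=\theta\wedge d\theta$ and
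\[ \Delta_bf=-(f_{1\bar1}+f_{\bar11}),\qquad P_1f=f_{\bar111}+iA_{11}f_{\bar1},\qquad P_4f=4(P_1f)_{,\bar1} . \]
The real operator $P_4$ is the \emph{Paneitz operator}. On a compact manifold it is called \emph{nonnegative} if $\int fP_4f\,dv\geq0$ for all real $f\in C^\infty(M)$. The form $\theta$ is \emph{pseudo-Einstein} if $R_1=iA_{11,\bar1}$, and \emph{flat} if $R=0$ and $A_{11}=0$.

From~\cite[Section~2]{Lee} we take the commutation relations
\begin{equation}
\label{eqn:commute}
f_{1\bar1}-f_{\bar11}=if_0,\qquad f_{01}-f_{10}=A_{11}f_{\bar1},\qquad f_{11\bar1}-f_{1\bar11}=if_{10}+Rf_1,
\end{equation}
the divergence formula $\int_M\tau_{1,\bar1}\,dv=0$ for compact $M$, and the transformation laws under $\hat\theta=e^\sigma\theta$. In unitary coframes the latter read
\begin{equation}
\label{eqn:change}
\begin{gathered}
e^\sigma\hat R=R+2\Delta_b\sigma-2|\sigma_1|^2,\qquad
e^\sigma\hat A_{11}=A_{11}+i\sigma_{11}-i(\sigma_1)^2,\\
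d\hat v=e^{2\sigma}dv .
\end{gathered}
\end{equation}
In particular, $\int R^2\,dv$ and $\int|A_{11}|^2\,dv$ do not change when $\theta$ is multiplied by a constant.

\subsection{The sphere and the Heisenberg group}

The standard contact form $\theta_0=i(z_1\,d\bar z_1+z_2\,d\bar z_2)$ on $S^3\subset\bC^2$ has $R=2$, $A_{11}=0$ and volume $4\pi^2$. Thus it is pseudo-Einstein and $\mI(\theta_0)=16\pi^2$. The Heisenberg group is $\bH=\bC\times\bR$, with coordinates $(z=x+iy,t)$, contact form $\Theta=dt+x\,dy-y\,dx$ and coframe $dz$. The Cayley transform identifies it, as a CR manifold, with the complement in $S^3$ of a point $\infty$.

The classical CR Liouville theorem states that a smooth CR diffeomorphism between connected open subsets of $S^3$ is the restriction of a unique element of the CR automorphism group $PU(2,1)$; see~\cite{Alexander,BurnsShnider,ChernMoser}. We use it in the following form.

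\begin{lem}
\label{lem:liouville}
If $N$ is connected and $F,F'\colon N\to S^3$ are local CR diffeomorphisms, then $F'=g\circ F$ for some $g\in PU(2,1)$.
\end{lem}

\begin{proof}
Near each point of $N$ there is a unique such $g$. It is therefore locally constant, hence constant.
\end{proof}

\subsection{The CR Yamabe operator}

Put $L=4\Delta_b+R$ and, for real compactly supported $\phi$,
\[ E_\theta(\phi)=\int\phi L\phi\,dv=\int\left(8|\phi_1|^2+R\phi^2\right)dv . \]
If $\hat\theta=u^2\theta$ with $u>0$, then~\cite[Section~3]{JerisonLee}
\begin{equation}
\label{eqn:yamabe}
\hat R=u^{-3}Lu,\qquad d\hat v=u^4\,dv,\qquad E_{\hat\theta}(\phi)=E_\theta(u\phi).
\end{equation}
The \emph{CR Yamabe constant} of a compact CR manifold is the infimum of $\int\hat R\,d\hat v$ over contact forms of unit volume. It is nonnegative if and only if $E_\theta(u)\geq0$ for all smooth $u>0$.

We need two standard pieces of linear theory for the equation $(L-V)u=0$, where $V$ is smooth and real; see~\cite{Hormander} and~\cite[Section~5]{JerisonLee}. The first is subellipticity. It says that weak solutions are smooth, with interior $C^k$ bounds in terms of the $L^2$ norm, and that on a compact manifold the space of real functions $f$ with $f,f_1\in L^2$ embeds compactly in $L^2$. The second is the Harnack inequality: if $K$ is a compact subset of a connected open set $\Omega$, then $\max_Ku\leq C\min_Ku$ for all nonnegative solutions on $\Omega$, with $C$ independent of $u$. These have the usual consequences.

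\begin{lem}
\label{lem:linear}
Let $(M^3,J,\theta)$ be compact.
\begin{enumerate}
\item For real $V\in C^\infty(M)$, the number
\[ \lambda=\inf\left\{E_\theta(f)-\int_M Vf^2\,dv \;:\; \int_M f^2\,dv=1\right\} \]
is an eigenvalue of $L-V$ with a smooth positive eigenfunction.
\item Let $\Omega\subset M$ be open and connected, and let $q\in\Omega$. Every sequence of positive solutions of $Lu=0$ on $\Omega$ with $u(q)=1$ has a subsequence converging in $C^\infty_{\mathrm{loc}}(\Omega)$ to a positive solution.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the compact embedding gives a minimizer. Its absolute value is again a minimizer, hence a weak eigenfunction. It is smooth by subellipticity and positive by the Harnack inequality. In (2), the Harnack inequality gives locally uniform positive upper and lower bounds. The interior estimates and the Arzel\`a--Ascoli theorem then apply.
\end{proof}

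\section{Flat contact forms in three dimensions}
\label{sec:flat}

The sphere carries a flat contact form on the complement of each of its points. In this section we prove a converse. We begin with the well-known construction of flat coordinates.

\begin{lem}
\label{lem:develop}
If $\theta$ is a flat contact form on a simply connected CR manifold $N$, then there is a local CR diffeomorphism $F\colon N\to\bH$ with $F^*\Theta=\theta$.
\end{lem}

\begin{proof}
By~\eqref{eqn:structure} the connection has no curvature, so there is a global parallel unitary coframe $\theta^1$. For this coframe $\omega=0$, and hence $d\theta^1=0$. Write $\theta^1=dz$ with $z=x+iy$. Then $d\theta=2\,dx\wedge dy$, so $\theta-x\,dy+y\,dx=dt$ for a real function $t$. The map $F=(z,t)$ pulls the coframe $(\Theta,dz,d\bar z)$ back to $(\theta,\theta^1,\theta^{\bar1})$, as required.
\end{proof}

\begin{prop}
\label{prop:sphere}
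Let $(M^3,J)$ be a compact CR manifold which has no flat contact form. If $M\setminus\{p\}$ has a flat contact form $\theta_p$ for every $p\in M$, then $(M^3,J)$ is CR equivalent to the standard sphere.
\end{prop}

\begin{proof}
Let $\Pi\colon\tilde M\to M$ be the universal cover and put $N_p=\tilde M\setminus\Pi^{-1}(p)$. Removing a closed discrete set from a three-manifold preserves connectedness and simple connectedness. Lemma~\ref{lem:develop} therefore gives local CR diffeomorphisms
\[ F_p\colon N_p\to\bH=S^3\setminus\{\infty\},\qquad F_p^*\Theta=\Pi^*\theta_p . \]
Given $p$, choose $q\neq p$. By Lemma~\ref{lem:liouville}, $F_p=g\circ F_q$ on $N_p\cap N_q$ for some $g\in PU(2,1)$. Since $N_p\cup N_q=\tilde M$, this formula extends $F_p$ to a local CR diffeomorphism $F_p\colon\tilde M\to S^3$.

We claim that
\begin{equation}
\label{eqn:fiber}
F_p^{-1}(\infty)=\Pi^{-1}(p).
\end{equation}
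The left side is contained in the right by construction. Suppose that $\Pi(a)=p$ and $F_p(a)\neq\infty$. Then $F_p^*\Theta$ is a smooth flat contact form near $a$ which agrees with $\Pi^*\theta_p$ away from $a$. Thus $\theta_p$ extends to a flat contact form on $M$, contrary to assumption. This proves~\eqref{eqn:fiber}.

Let $F$ be any one of the maps $F_p$. By Lemma~\ref{lem:liouville} these maps differ by automorphisms of $S^3$, so they all have the same fibers. By~\eqref{eqn:fiber}, every fiber of $\Pi$ is then a fiber of $F$. Hence $F$ descends to an injective local CR diffeomorphism $M\to S^3$. Its image is open and compact, so it is all of $S^3$.
\end{proof}

\section{Transformation of the total $Q'$-curvature}
\label{sec:total}

The next identity is due to Case and Yang~\cite[Proposition~6.1]{CaseYang}, who deduce it from the pointwise transformation law of $Q_4'$. Only the integrated statement is needed here, and it can be checked directly.

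\begin{prop}
\label{prop:total}
Let $(M^3,J,\theta)$ be compact and pseudo-Einstein. For every real $\sigma\in C^\infty(M)$,
\begin{equation}
\label{eqn:total}
\mI(e^\sigma\theta)=\mI(\theta)+3\int_M\sigma P_4\sigma\,dv .
\end{equation}
Moreover, $\mI$ takes the same value on all pseudo-Einstein contact forms.
\end{prop}

\begin{proof}
Insert~\eqref{eqn:change} into the definition of $\mI$ and sort the terms by their degree in $\sigma$. The exponential factors cancel, as do the quartic terms. What remains is $\mI(e^\sigma\theta)-\mI(\theta)=4\int(X+Y+Z)\,dv$, where
\begin{align*}
X&=R\Delta_b\sigma+2\Real\left(iA_{11}\sigma_{\bar1\bar1}\right),\\
Y&=(\Delta_b\sigma)^2-|\sigma_{11}|^2-R|\sigma_1|^2-2\Real\left(iA_{11}(\sigma_{\bar1})^2\right),\\
Z&=2\Real\left(\sigma_{11}(\sigma_{\bar1})^2\right)-2|\sigma_1|^2\Delta_b\sigma .
\end{align*}
Since $\theta$ is pseudo-Einstein,
\[ \int_M X\,dv=2\Real\int_M(R_1-iA_{11,\bar1})\sigma_{\bar1}\,dv=0 . \]
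Since $\Delta_b\sigma=-2\Real\sigma_{\bar11}$, the cubic term is the divergence $Z=2\Real\bigl(\sigma_1(\sigma_{\bar1})^2\bigr)_{,1}$, and it also integrates to zero. For the quadratic term, the relations~\eqref{eqn:commute} give
\begin{align*}
\sigma_{11\bar1}&=\sigma_{1\bar11}+i\sigma_{01}-iA_{11}\sigma_{\bar1}+R\sigma_1\\
&=2\sigma_{1\bar11}-\sigma_{\bar111}-iA_{11}\sigma_{\bar1}+R\sigma_1 .
\end{align*}
Substituting $\sigma_{1\bar11}=-(\Delta_b\sigma)_1-\sigma_{\bar111}$, we obtain
\[ 2(\Delta_b\sigma)_1+\sigma_{11\bar1}-R\sigma_1-2iA_{11}\sigma_{\bar1}=-3P_1\sigma . \]
Multiply by $\sigma_{\bar1}$, take real parts and integrate by parts. The left side becomes $\int Y\,dv$ and the right side becomes $\frac34\int\sigma P_4\sigma\,dv$. This proves~\eqref{eqn:total}.

By~\eqref{eqn:total}, the function $s\mapsto\mI(e^{s\sigma}\theta)$ is a polynomial of degree at most two with a critical point at $s=0$. If $e^\sigma\theta$ is also pseudo-Einstein, then~\eqref{eqn:total} applied to that form shows that $s=1$ is a second critical point. The polynomial is then constant.
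\end{proof}

\section{Contact forms with concentrated scalar curvature}
\label{sec:concentrate}

In this section we move all of the scalar curvature into an arbitrary open set, while keeping its $L^2$ norm below $4\pi+\varepsilon$. The first step is to transplant the constant function from the sphere. We do not need to know that this function minimizes the Yamabe quotient.

\begin{lem}
\label{lem:test}
Let $U$ be a nonempty open subset of $(M^3,J,\theta)$ and let $\varepsilon>0$. There is a real $\phi\in C_c^\infty(U)$ with $\int\phi^4\,dv=1$ and $E_\theta(\phi)<4\pi+\varepsilon$.
\end{lem}

\begin{proof}
On $(S^3,\theta_0)$ the quotient $E_{\theta_0}(\chi)/(\int\chi^4\,dv)^{1/2}$ equals $4\pi$ when $\chi=1$. Take cutoff functions $0\leq\chi_r\leq1$ which vanish within round distance $r$ of $\infty$, equal $1$ beyond distance $2r$, and satisfy $|d\chi_r|\leq C/r$. Then $\int|d\chi_r|^2\,dv=O(r)$, so their quotients tend to $4\pi$ as $r\to0$. By~\eqref{eqn:yamabe} and the Cayley transform, there is thus a $\psi\in C_c^\infty(\bH)$ with
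\[ \int_{\bH}\psi^4\,\Theta\wedge d\Theta=1,\qquad E_\Theta(\psi)<4\pi+\varepsilon . \]
Both quantities are unchanged if $\psi$ is replaced by $\psi_\delta(z,t)=\delta^{-1}\psi(z/\delta,t/\delta^2)$.

By Darboux's theorem there are coordinates centered at a point $p\in U$ in which $\theta=\Theta$. The action of $SL(2,\bR)$ on $(x,y)$ preserves $\Theta$ and is transitive on the positively oriented complex structures of the plane. We may therefore assume that $J$ agrees at $p$ with the CR structure of $\bH$. For small $\delta$, regard $\psi_\delta$ as an element of $C_c^\infty(U)$. The two pseudohermitian structures have the same contact planes and the same volume form, and their Levi metrics agree up to a factor $1+O(\delta)$ on the support of $\psi_\delta$. Also $\int R\psi_\delta^2\,dv=O(\delta^2)$. Hence $E_\theta(\psi_\delta)\to E_\Theta(\psi)$, and we take $\phi=\psi_\delta$ with $\delta$ small.
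\end{proof}

A first eigenfunction converts this test function into a contact form on all of $M$.

\begin{prop}
\label{prop:concentrate}
Let $(M^3,J)$ be compact with nonnegative CR Yamabe constant, let $U\subset M$ be open and nonempty, and let $\varepsilon>0$. There is a contact form $\hat\theta$ on $M$ such that
\[ \hat R=0\ \text{ on } M\setminus U,\qquad \int_M\hat R^2\,d\hat v\leq(4\pi+\varepsilon)^2 . \]
\end{prop}

\begin{proof}
Fix $\theta$ and take $\phi$ from Lemma~\ref{lem:test}. Let $\lambda(s)$ be the lowest eigenvalue of $L-s\phi^2$. By its variational definition, $\lambda$ is Lipschitz in $s$. We have $\lambda(0)\geq0$, because the corresponding eigenfunction is positive and the CR Yamabe constant is nonnegative. Testing with $\phi$ shows that $\lambda(4\pi+\varepsilon)<0$. Thus $\lambda(s)=0$ for some $s\in[0,4\pi+\varepsilon)$, and Lemma~\ref{lem:linear}(1) gives a smooth $u>0$ with
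\[ Lu=s\phi^2u . \]
By~\eqref{eqn:yamabe}, the form $\hat\theta=u^2\theta$ has $\hat R=s\phi^2u^{-2}$. This vanishes outside $U$, and
\[ \int_M\hat R^2\,d\hat v=s^2\int_M\phi^4\,dv=s^2 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
A flat contact form on $M$ would have $\mI=0$, so there is none. By Proposition~\ref{prop:sphere}, it suffices to find a flat contact form on $M\setminus\{p\}$ for each $p\in M$.

Fix a contact form $\theta$, small coordinate balls $B_1\supset B_2\supset\dotsb$ shrinking to $p$, and a point $q\notin\overline{B_1}$. Proposition~\ref{prop:concentrate} gives contact forms $\theta_j=u_j^2\theta$ which are scalar flat outside $B_j$ and satisfy $\int R_{\theta_j}^2\,dv_{\theta_j}\leq16\pi^2+1/j$. After multiplying by constants, we may assume that $u_j(q)=1$. The hypothesis $\mI(\theta_j)\geq16\pi^2$ yields
\begin{equation}
\label{eqn:torsion}
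4\int_M|A_{11}|_{\theta_j}^2\,dv_{\theta_j}=\int_MR_{\theta_j}^2\,dv_{\theta_j}-\mI(\theta_j)\leq\frac1j .
\end{equation}
For $j\geq k$ we have $Lu_j=0$ on the connected open set $M\setminus\overline{B_k}$. By Lemma~\ref{lem:linear}(2) and a diagonal argument, a subsequence of $(u_j)$ converges in $C^\infty_{\mathrm{loc}}(M\setminus\{p\})$ to a positive function $u$ with $Lu=0$. The contact form $u^2\theta$ on $M\setminus\{p\}$ is scalar flat by~\eqref{eqn:yamabe}. Passing to the limit in~\eqref{eqn:torsion} on compact subsets of $M\setminus\{p\}$ shows that its torsion vanishes. Hence it is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Delta_bR$ integrates to zero, $\int Q_4'\,dv=\mI(\theta)$. If $(M^3,J)$ is CR equivalent to the standard sphere, then $\mI(\theta)=\mI(\theta_0)=16\pi^2$ by the last assertion of Proposition~\ref{prop:total}. If it is not, then Theorem~\ref{thm:gap} provides a contact form $e^\sigma\theta$ with $\mI(e^\sigma\theta)<16\pi^2$. By~\eqref{eqn:total} and the nonnegativity of $P_4$,
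\[ \int_MQ_4'\,dv=\mI(\theta)\leq\mI(e^\sigma\theta)<16\pi^2 . \qedhere \]
\end{proof}

\begin{remark}
The proof in~\cite{CaseYang} passes through the strict inequality between the CR Yamabe constants of $M$ and $S^3$. That inequality can fail in the generality of Theorem~\ref{thm:gap}. Indeed, the Rossi spheres close to the standard sphere have the same CR Yamabe constant as the standard sphere~\cite[Theorem~1.2]{CMYRossi}, namely $4\pi$~\cite{JerisonLee88}. By the Cauchy--Schwarz inequality, all of their contact forms satisfy $\int R^2\,dv\geq16\pi^2$. Thus the torsion term in $\mI$ cannot be dropped from Theorem~\ref{thm:gap}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alexander}
H.~Alexander.
Holomorphic mappings from the ball and polydisc.
\emph{Math. Ann.}, 209:249--256, 1974.

\bibitem{AmmannHumbert}
B.~Ammann and E.~Humbert.
The second Yamabe invariant.
\emph{J. Funct. Anal.}, 235:377--412, 2006.

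\bibitem{BurnsShnider}
D.~Burns and S.~Shnider.
Spherical hypersurfaces in complex manifolds.
\emph{Invent. Math.}, 33:223--246, 1976.

\bibitem{CCY}
J.~S. Case, J.-H. Cheng, and P.~Yang.
An integral formula for the $Q$-prime curvature in 3-dimensional CR geometry.
\emph{Proc. Amer. Math. Soc.}, 147:1577--1586, 2019. arXiv:1709.05367.

\bibitem{CaseYang}
J.~S. Case and P.~Yang.
A Paneitz-type operator for CR pluriharmonic functions.
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)}, 8:285--322, 2013.

\bibitem{ChengChiuYang}
J.-H. Cheng, H.-L. Chiu, and P.~Yang.
Uniformization of spherical CR manifolds.
\emph{Adv. Math.}, 255:182--216, 2014.

\bibitem{CMY}
J.-H. Cheng, A.~Malchiodi, and P.~Yang.
A positive mass theorem in three dimensional Cauchy--Riemann geometry.
\emph{Adv. Math.}, 308:276--347, 2017.

\bibitem{CMYRossi}
J.-H. Cheng, A.~Malchiodi, and P.~Yang.
On the Sobolev quotient of three-dimensional CR manifolds.
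arXiv:1904.04665.

\bibitem{ChernMoser}
S.~S. Chern and J.~K. Moser.
Real hypersurfaces in complex manifolds.
\emph{Acta Math.}, 133:219--271, 1974.

\bibitem{Gursky}
M.~J. Gursky.
The principal eigenvalue of a conformally invariant differential operator, with an application to semilinear elliptic PDE.
\emph{Comm. Math. Phys.}, 207:131--143, 1999.

\bibitem{HangYang}
F.~Hang and P.~Yang.
Sign of Green's function of Paneitz operators and the $Q$ curvature.
\emph{Int. Math. Res. Not.}, (19):9775--9791, 2015.

\bibitem{HijaziRaulot}
O.~Hijazi and S.~Raulot.
Branson's $Q$-curvature in Riemannian and spin geometry.
\emph{SIGMA}, 3:Paper 119, 2007. arXiv:0709.0345.

\bibitem{Hormander}
L.~H\"ormander.
Hypoelliptic second order differential equations.
\emph{Acta Math.}, 119:147--171, 1967.

\bibitem{HsiaoYung}
C.-Y. Hsiao and P.-L. Yung.
Solving the Kohn Laplacian on asymptotically flat CR manifolds of dimension 3.
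\emph{Adv. Math.}, 281:734--822, 2015.

\bibitem{JerisonLee}
D.~Jerison and J.~M. Lee.
The Yamabe problem on CR manifolds.
\emph{J. Differential Geom.}, 25:167--197, 1987.

\bibitem{JerisonLee88}
D.~Jerison and J.~M. Lee.
Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem.
\emph{J. Amer. Math. Soc.}, 1:1--13, 1988.

\bibitem{Lee}
J.~M. Lee.
Pseudo-Einstein structures on CR manifolds.
\emph{Amer. J. Math.}, 110:157--178, 1988.

\bibitem{SchoenYau}
R.~Schoen and S.-T. Yau.
Conformally flat manifolds, Kleinian groups and scalar curvature.
\emph{Invent. Math.}, 92:47--71, 1988.

\end{thebibliography}
\end{document}
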